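\documentclass[fleqn,11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sprod}[2]{\left<#1,#2\right>}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}

\newtheorem{nn}{}[section]
\newtheorem{theorem}[nn]{Theorem}
\newtheorem{proposition}[nn]{Proposition}
\newtheorem{corollary}[nn]{Corollary}
\newtheorem{lemma}[nn]{Lemma}
\newtheorem{remark}[nn]{Remark}
\newtheorem{question}[nn]{Question}

\title{On the reconstruction of lattice-convex sets\\ from the covariogram in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The covariogram of a finite set $K\subseteq\Z^d$ counts, for each vector $u$, the pairs of points of $K$ with difference $u$. Averkov and Langfeld showed that it determines a planar lattice-convex set with long edges, within the class of lattice-convex sets and under a condition on parallel edges. They left higher dimensions open. We solve the reconstruction problem for lattice-convex sets with long edges in every dimension, with no assumption on the competing set: each finite set with the same covariogram as $K$ is obtained by writing $K$ as a Cartesian product, reflecting some of the factors, and translating. In particular, for $d\le 3$ such a set $K$ is determined among all finite sets. We also answer a question of Averkov and Langfeld by constructing, for each $d\ge5$, two lattice-convex sets whose covariograms coincide for a reason that no direct sum explains.
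\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 52C07, 05B10; Secondary: 52B20, 11R09.

\smallskip
\noindent\emph{Key words and phrases.} Brion's theorem, covariogram, direct sum, homometric sets, irreducibility, lattice-convex set, phase retrieval, zonotope.

\section{Introduction}

A diffraction experiment measures the autocorrelation of an object, and the object has to be retrieved from this information. For a body $K\subseteq\R^d$ the autocorrelation is the \emph{covariogram}, the function that assigns to $u$ the volume of $K\cap(K+u)$. It does not change under translations and point reflections of $K$, and Matheron asked whether these are the only ambiguities when $K$ is convex. The answer is positive for polygons \cite{Nag93}, for all planar convex bodies \cite{AB09}, and for three-dimensional polytopes \cite{Bia09}. A solution in $\R^3$ is announced in the recent preprint \cite{LLSY26}. For $d\ge4$ the answer is negative, because $K_1\times K_2$ and $K_1\times(-K_2)$ have the same covariogram \cite{Bia05}.

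For a finite set $K\subseteq\Z^d$ the covariogram is $g_K(u):=|K\cap(K+u)|$. Such a set is \emph{lattice-convex} if it contains all lattice points of its convex hull. The retrieval of lattice-convex sets from $g_K$ was proposed in \cite{DGN05} and \cite{GGZ05}, and it is relevant to the diffraction of quasicrystals \cite{BG07}. Ambiguities occur already in the plane. Averkov and Langfeld \cite{AL12} proved that they disappear, among planar lattice-convex sets, once the edges and the nonzero differences of lengths of parallel edges are large in terms of the edge directions. Their proof reassembles the boundary from arcs. They point out in \cite[Remark~3.7]{AL12} that higher dimensions appear to require another method, and that any result for $d\ge4$ has to accommodate products. In \cite{AL16} they constructed further ambiguous sets in every dimension. All of these come from direct sums $S\oplus T$ and $S\oplus(-T)$, and \cite[Problem~2.5]{AL16} asks whether there are examples of any other kind.

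This paper contains a positive and a negative result. The positive one (Theorem~\ref{thm:main}) holds in every dimension and says that products are the only source of ambiguity for lattice-convex sets with long edges. It needs no condition on parallel edges, and the competing set may be any finite set. We know of no earlier reconstruction theorem of this kind for $d\ge3$. The negative result (Theorem~\ref{thm:example}) gives the examples asked for in \cite{AL16}.

Our approach is algebraic. Rosenblatt and Seymour \cite{RS82} traced equal covariograms back to factorizations of Laurent polynomials; see \cite{Bia16} for the role of irreducibility in the continuous problem. We use Brion's formula to make the generating function of $K$ sparse. Two devices from the theory of lacunary polynomials then apply: Ljunggren's comparison of norms \cite{Lju60}, and the introduction of new variables by Diophantine approximation, as in \cite{FFK00}. They reduce the problem to the irreducibility of a two-scale version of Brion's sum. The proof of that irreducibility is the main part of the paper.

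Section~\ref{sec:results} contains the statements and some open questions. Theorems~\ref{thm:main} and~\ref{thm:example} are proved in Sections~\ref{sec:main} and~\ref{sec:example}.

\section{Results and open questions}\label{sec:results}

We write $o$ for the origin, $\overline K$ for the convex hull of $K$, and $\KK(\Z^d)$ for the class of finite lattice-convex sets $K\subseteq\Z^d$ with $\dim\overline K=d$. For a polytope $P$, the linear space parallel to its affine hull is $\lin P$, its support function is $h(P,\cdot)$, and its face with outer normal $\nu$ is $F(P,\nu)$. See \cite{Sch14} for background on convexity.

Two finite sets are \emph{homometric} if their covariograms agree. They are \emph{nontrivially} homometric if, in addition, no translation or point reflection maps one to the other. We call $K$ \emph{determined} if no finite set is nontrivially homometric to $K$.

The generating function of $K$ is $f_K:=\sum_{a\in K}x^a$. It lies in the unique factorization domain $\Z[x^{\pm1}]$ of Laurent polynomials in $x=(x_1,\dots,x_d)$. We write $\varphi\doteq\psi$ if $\varphi$ and $\psi$ agree up to a unit, that is, up to a sign and a monomial. Inverting all variables turns $\varphi$ into $\varphi^*$, and $\varphi$ is \emph{symmetric} if $\varphi^*\doteq\varphi$. The equality $g_K=g_L$ is equivalent to $f_Kf_K^*=f_Lf_L^*$.

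A lattice polytope $P$ is the \emph{product} of lattice polytopes $P^1,\dots,P^r$ if
\[
 P=P^1+\dots+P^r\quad\text{and}\quad \Z^d\cap\lin P=\bigoplus_{i=1}^r\,(\Z^d\cap\lin P^i).
\]
In a suitable lattice basis this is a Cartesian product. We call $P$ \emph{prime} if it has positive dimension and is not a product of two polytopes of positive dimension. This property depends only on the normal fan. Every lattice polytope of positive dimension is a product of prime ones.

\begin{theorem}\label{thm:main}
For all $d,\rho\in\N$ there is a number $m=m(d,\rho)$ with the following property. Let $K\in\KK(\Z^d)$, and assume that every edge of $\overline K$ is parallel to a nonzero vector of $\{-\rho,\dots,\rho\}^d$ and contains at least $m$ lattice points. Write $\overline K$ as a product of prime polytopes $P^1,\dots,P^r$ and put $K_i:=P^i\cap\Z^d$. Then a finite set $L\subseteq\Z^d$ satisfies $g_L=g_K$ if and only if $L$ is a translate of
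\[
 \varepsilon_1K_1+\dots+\varepsilon_rK_r\qquad\text{for some }\varepsilon_1,\dots,\varepsilon_r\in\{-1,1\}.
\]
\end{theorem}

The theorem applies, for instance, to $K=tP\cap\Z^d$ for every $d$-dimensional lattice polytope $P$ and all large $t\in\N$. Some assumption on the edges is needed, as the examples in \cite{AL12,AL16} show.

\begin{corollary}\label{cor:main}
Let $K$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[(a)]
\item $K$ is determined if and only if at most one $K_i$ fails to be centrally symmetric. In particular, $K$ is determined if $d\le3$.
\item If $\overline K$ is prime, then $f_K$ has at most one nonsymmetric irreducible factor in $\Z[x^{\pm1}]$, counted with multiplicity.
\end{enumerate}
\end{corollary}

Part (b) is a contribution to \cite[Problem~2.3]{AL12}, which asks for the factors of $f_K$.

\begin{remark}\label{rem:m}
The constant is explicit. If $\overline K$ has at most $k$ edge directions, then one may take $m=(9\rho)^{3dT^2}$ with $T=8^k\,d!\,\rho^d$. This is far larger than the polynomial bound of \cite[Theorem~2.1]{AL12}. So for $d=2$ our theorem removes two hypotheses of that result, but it does not contain it.
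\end{remark}

For a large class of polytopes one of our lemmas gives reconstruction without any condition on size.

\begin{proposition}\label{prop:indec}
Let $d\ge2$ and $K\in\KK(\Z^d)$. If every Minkowski summand of $\overline K$ is a point or a homothetic copy of $\overline K$, then $f_K$ is irreducible in $\Z[x^{\pm1}]$, and $K$ is determined.
\end{proposition}

This covers all simplices and pyramids, and all simplicial polytopes for $d\ge3$. The classical criterion by Newton polytopes (see \cite{Gao01}) requires that $\overline K$ has no nontrivial decomposition into lattice polytopes, so it never applies to proper integer dilates.

We turn to sets that are not determined. A sum $S+T$ of finite sets is \emph{direct}, written $S\oplus T$, if $f_{S+T}=f_Sf_T$. In this case $S\oplus T$ and $S\oplus(-T)$ are homometric. Following \cite{AL12}, pairs of this form are called \emph{geometrically constructible}. By Theorem~\ref{thm:main}, every pair with long edges is of this form, up to translations. For short edges this fails.

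\begin{theorem}\label{thm:example}
For every $d\ge5$ there are nontrivially homometric sets $K,L\in\KK(\Z^d)$ that do not form a geometrically constructible pair, even after translations and point reflections. For $d=5$ there are such sets with $72$ points.
\end{theorem}

The following questions are left open.

\begin{question}
Can the number $m$ in Theorem~\ref{thm:main} be chosen independently of $\rho$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:example} hold for $d=3$ and $d=4$?
\end{question}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first show that an edge can be divided between two factors of $f_K$ only for an evident reason (Lemma~\ref{lem:edge}). Then we introduce the two-scale sum $\Psi_P$ and prove its irreducibility for prime $P$ (Proposition~\ref{prop:irr}) by induction on the dimension. A factorization would give a Minkowski decomposition into two polytopes. A count of lattice points in slices shows that both summands are full-dimensional (Lemma~\ref{lem:full}), and a comparison of poles shows that both are centrally symmetric (Lemma~\ref{lem:facets}). We exclude this configuration by a property of zonotopes for $d\ge3$ and by a positivity argument for $d=2$. The theorem is deduced at the end of the section.

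For a nonzero Laurent polynomial $\varphi$ and $\nu\in\Z^d$, let $\ini_\nu\varphi$ be the sum of the terms of $\varphi$ whose exponents maximize $\sprod{\cdot}{\nu}$. This operation is multiplicative, so it extends to rational functions. The \emph{Newton polytope} of $\varphi$ is the convex hull of its exponents, and the Newton polytope of a product is the sum of those of the factors. A \emph{row} of $K$ in direction $u$ is a nonempty intersection of $K$ with a line parallel to $u$. The $j$-th cyclotomic polynomial is $\Phi_j$.

\begin{lemma}\label{lem:edge}
Let $K\in\KK(\Z^d)$, and let $F(\overline K,\nu)$ be an edge with primitive direction $u$. Let $q$ be the greatest common divisor of the cardinalities of the rows of $K$ in direction $u$. If $f_K=\varphi_1\varphi_2$ in $\Z[x^{\pm1}]$, then $\ini_\nu\varphi_1$ or $\ini_\nu\varphi_2$ divides $1+x^u+\dots+x^{(q-1)u}$.
\end{lemma}

\begin{proof}
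Choose coordinates with $x^u=x_1$, and let the edge have $n$ lattice points. Then $\ini_\nu f_K\doteq\prod_{1<j\mid n}\Phi_j(x_1)$. Give $j$ the colour $i$ if $\Phi_j(x_1)$ divides $\ini_\nu\varphi_i$. Let $J$ be the set of divisors of $n$ that do not divide $q$. We have to show that all elements of $J$ have the same colour. For this it suffices to show that $j$ and $j\ell$ have the same colour whenever $j\in J$, $\ell$ is prime and $j\ell\mid n$.

Suppose that $j$ has colour $1$ and $j\ell$ has colour $2$. Substitute a primitive $j$-th root of unity $\zeta$ for $x_1$. Order the monomials in $x_2,\dots,x_d$ by $\nu$, breaking ties lexicographically. After the substitution, the leading coefficient of $\varphi_2$ is the nonzero number obtained from $\ini_\nu\varphi_2$. It is divisible in $\Z[\zeta]$ by $\Phi_{j\ell}(\zeta)$. Hence it is divisible by $\ell$, because $\Phi_{j\ell}$ is congruent to a positive power of $\Phi_j$ modulo $\ell$.

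Since $j\nmid q$, the substitution does not annihilate $f_K$. The leading coefficient of $f_K$ becomes $\zeta^a(1-\zeta^{n'})/(1-\zeta)$, where $n'$ is the cardinality of some row and $j\nmid n'$. Therefore
\[
 \frac{1-\zeta^{n'}}{\ell\,(1-\zeta)}\in\Z[\zeta]\setminus\{0\}.
\]
In particular $(1-\zeta^{n'})/\ell$ is a nonzero algebraic integer whose conjugates have modulus at most $2/\ell$. This forces $\ell=2$ and $\zeta^{n'}=-1$. Then $1-\zeta$ is a unit, so $j$ is not a power of $2$.

We have shown that $j$ and $j\ell$ have the same colour if $\ell$ is odd or $j$ is a power of $2$. In the remaining case let $2^b$ be the largest power of $2$ dividing $j$. From $\zeta^{n'}=-1$ we get $b\ge1$ and $2^b\nmid n'$, so $2^b\in J$. By the cases already settled, $j$, $2^b$, $2^{b+1}$ and $2j$ all have the same colour. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indec}]
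Let $f_K=\varphi_1\varphi_2$ with nonunits $\varphi_i$. Both Newton polytopes are homothetic copies of $\overline K$, so for an edge $F(\overline K,\nu)$ neither $\ini_\nu\varphi_i$ is a unit. Lemma~\ref{lem:edge} gives $q>1$. But $1+x^u+\dots+x^{(q-1)u}$ divides $f_K$, so $\overline K$ has a segment as a summand, a contradiction. Thus $f_K$ is irreducible, and $f_Lf_L^*=f_Kf_K^*$ implies $f_L\doteq f_K$ or $f_L\doteq f_K^*$.
\end{proof}

We shall use the following standard facts; see \cite{Bar08,BR15}. The sum of $x^a$ over the lattice points of a rational polyhedron without lines represents a rational function, its \emph{generating function}.
\begin{enumerate}[(G1)]
\item This function is a finite sum of terms $\pm x^a/\prod_i(1-x^{w_i})$, where in each term the $w_i$ are linearly independent lattice vectors in the recession cone.
\item A pointed rational cone is a disjoint union of half-open simplicial cones spanned by its primitive edge vectors $w_i$. Each piece has the generating function $f_\Pi/\prod_i(1-x^{w_i})$, where $\Pi$ is the set of lattice points in a half-open fundamental parallelepiped.
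\item Let $C$ be a pointed rational cone of dimension $k$ with apex $o$. After the substitution $x=e^z$, its generating function has a nonzero leading term of degree $-k$ in $z$. This term is the rational function defined by $\int_Ce^{\sprod{a}{z}}\,da$, with the measure normalized by the lattice.
\item (Brion \cite{Bri88}.) If $P$ is a lattice polytope and $s_v$ is the generating function of the cone $v+\R_{\ge0}(P-v)$, then $f_{P\cap\Z^d}=\sum_vs_v$, where $v$ runs over the vertices of $P$.
\end{enumerate}

Now let $P$ and $P^\flat$ be lattice polytopes with the same normal fan. Let $G^\flat$ denote the face of $P^\flat$ that corresponds to a face $G$ of $P$. With new variables $X=(X_1,\dots,X_d)$ we define
\[
 \Psi_P:=\sum_v s_v(x)\,X^{v^\flat},\qquad Q_P:=\prod_u(1-x^u).
\]
Here $u$ runs over the primitive edge directions of $P$, with one vector from each pair $\pm u$. By (G2), $Q_P\Psi_P$ lies in $\Z[x^{\pm1},X^{\pm1}]$. By (G4),
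\begin{equation}\label{eq:spec}
 \Psi_P(x,x^M)=f_{K_M},\quad\text{where }K_M:=(P+MP^\flat)\cap\Z^d\text{ and }M=0,1,2,\dots
\end{equation}
We extend $\ini_\nu$ by comparing monomials $x^aX^b$ first by $\sprod{b}{\nu}$ and then by $\sprod{a}{\nu}$. If $v\in G=F(P,\nu)$, then $\ini_\nu s_v$ is the generating function of the cone of $G$ at $v$. Hence
\begin{equation}\label{eq:face}
 \ini_\nu\Psi_P=\Psi_{F(P,\nu)}.
\end{equation}
If $P$ is the product of $P^1,\dots,P^r$, then $P^\flat$ splits accordingly and $Q_P\Psi_P\doteq\prod_iQ_{P^i}\Psi_{P^i}$. If $P$ and $P^\flat$ are segments with direction $u$ and lattice lengths $n$ and $n^\flat$, then
\begin{equation}\label{eq:segment}
 Q_P\Psi_P\doteq1-x^{(n+1)u}X^{n^\flat u}.
\end{equation}
The irreducible factors of this binomial are cyclotomic polynomials in one monomial. They are symmetric, and each of them involves $X$.

\begin{proposition}\label{prop:irr}
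If $P$ is prime and $\dim P\ge2$, then $Q_P\Psi_P$ is irreducible in $\Z[x^{\pm1},X^{\pm1}]$.
\end{proposition}

Adjoining variables does not affect irreducibility. So we assume $\dim P=d\ge2$, and we write $Q$ and $\Psi$ for $Q_P$ and $\Psi_P$. We need three preparatory lemmas.

\begin{lemma}\label{lem:content}
The Laurent polynomials $Qs_v$ have no common divisor in $\Z[x^{\pm1}]$ other than units.
\end{lemma}

\begin{proof}
Let $D_v$ be the product of those factors $1-x^u$ of $Q$ for which $u$ is parallel to an edge at $v$. By (G2), $D_vs_v$ is a Laurent polynomial. If $v\in F(P,\nu)$ and $\dim F(P,\nu)\le1$, then $\ini_\nu(D_vs_v)$ is a unit. In particular, no prime number is a common divisor.

Let $\varphi$ be an irreducible common divisor with at least two terms. If $\varphi\doteq1-x^u$ is a factor of $Q$, choose $\nu$ so that $F(P,\nu)$ is an edge parallel to $u$. Otherwise choose $\nu$ generically in the normal cone of an edge of the Newton polytope of $\varphi$. This cone has dimension $d-1$, so $\dim F(P,\nu)\le1$. In both cases $\ini_\nu\varphi$ is not a unit, and for a vertex $v\in F(P,\nu)$ the polynomial $\varphi$ does not divide $Q/D_v$. Hence it divides $D_vs_v$, which is impossible.
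\end{proof}

\begin{lemma}\label{lem:rows}
Let $u$ be primitive, and let $q_M$ be the greatest common divisor of the cardinalities of the rows of $K_M$ in direction $u$. If the sequence $(q_M)$ is unbounded, then $P$ is not prime.
\end{lemma}

\begin{proof}
Let $u$ be the first unit vector and write
\[
 P+MP^\flat=\{(t,p):p\in B_M,\ \alpha_M(p)\le t\le\beta_M(p)\},
\]
with $\alpha_M$ convex and $\beta_M$ concave on the projection $B_M$. Over each vertex $p_0$ of $B_M$ lies an edge. Indeed, otherwise some row would be a single point for every $M$.

Fix such an edge, and let it have $n_M$ lattice points. Let $C$ be the cone of $B_M$ at $p_0$, moved to the origin. There are rational, positively homogeneous, piecewise linear functions $\alpha,\beta$ on $C$, independent of $M$, such that
\[
 \alpha_M(p_0+p)=\alpha_M(p_0)+\alpha(p),\qquad\beta_M(p_0+p)=\beta_M(p_0)+\beta(p)
\]
for $p\in C$ in a neighbourhood of $o$ that grows with $M$. For a fixed lattice point $p\in C$ and large $M$, the row over $p_0+p$ has $n_M+\lfloor\beta(p)\rfloor-\lceil\alpha(p)\rceil$ points. Since $(q_M)$ is unbounded, $\lfloor\beta(p)\rfloor=\lceil\alpha(p)\rceil$. Applying this to suitable multiples of $p$ gives $\alpha=\beta$. Thus $\alpha$ is linear, and it takes integer values on the lattice.

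The concave function $\beta_M-\alpha_M$ is therefore constant near each vertex of $B_M$. So it attains its maximum at every vertex, and hence it is constant. Consequently $\alpha_M$ is affine with integral linear part, and $P+MP^\flat$ is the product of a facet and a segment.
\end{proof}

For the next lemma fix a primitive vector $\nu$, and choose coordinates in which it is the last unit vector. For a nonzero Laurent polynomial $\varphi$, substitute $x_i=e^{z_i}$ for $i<d$. Let $\ord\varphi$ be the lowest total degree in $z_1,\dots,z_{d-1}$ that occurs. This extends to a valuation on $\Q(x)$. For $w\ne o$, the binomial $1-x^w$ has order $1$ if $w\perp\nu$ and order $0$ otherwise.

\begin{lemma}\label{lem:ord}
\begin{enumerate}[(a)]
\item If $Q\varphi$ is a nonzero Laurent polynomial, then $\ord\varphi\le\ord\ini_{\pm\nu}\varphi$.
\item If $v$ lies on a facet of $P$ orthogonal to $\nu$, then $\ord s_v=-(d-1)$. Otherwise $\ord s_v>-(d-1)$.
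\end{enumerate}
\end{lemma}

\begin{proof}
The order of a Laurent polynomial is the least order of its coefficients with respect to $x_d$. Moreover, $\ord Q=\ord\ini_{\pm\nu}Q$. This gives (a).

By (G1) we have $\ord s_v\ge-(d-1)$. If $v$ lies on a facet orthogonal to $\nu$, equality follows from (a) and (G3). Otherwise let $v+C$ be the cone of $P$ at $v$, and choose a lattice vector $w$ in the interior of $C$ with $\sprod{w}{\nu}\ne0$. Then $(1-x^w)s_v$ is the generating function of the lattice points $a\in v+C$ with $a-w\notin v+C$. Sort these points by the first facet inequality that $a-w$ violates. Each class consists of the lattice points of a rational polyhedron whose recession cone lies in a facet of $C$. No such facet is orthogonal to $\nu$. So in each term of (G1) at most $d-2$ of the vectors $w_i$ are orthogonal to $\nu$, and $\ord s_v\ge-(d-2)$.
\end{proof}

We now begin the proof of Proposition~\ref{prop:irr}. Until it is complete, we assume that the proposition holds in dimensions below $d$, that $P$ is prime, and that
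\[
 Q\Psi=R_1R_2\qquad\text{with nonunits }R_1,R_2\in\Z[x^{\pm1},X^{\pm1}].
\]
Let $P_i$ be the convex hull of the exponents of $X$ in $R_i$. Then $P^\flat=P_1+P_2$, and $\dim P_i\ge1$ by Lemma~\ref{lem:content}.

The factors $1-x^u$ of $Q$ are pairwise non-associated primes. By \eqref{eq:spec}, for each $M$ we can therefore write $Q=Q_1Q_2$ so that $Q_i$ divides $R_i(x,x^M)$. One such splitting works for infinitely many $M$, and from now on $M$ is one of these values. Put
\[
 H_i:=R_i/Q_i,\qquad\varphi_i:=H_i(x,x^M)\in\Z[x^{\pm1}].
\]
Then $\Psi=H_1H_2$ and $f_{K_M}=\varphi_1\varphi_2$. By \eqref{eq:spec} and \eqref{eq:face}, the substitution $X=x^M$ does not annihilate $\ini_\nu H_i$. Hence, for fixed $\nu$ and large $M$,
\begin{equation}\label{eq:commute}
 \ini_\nu\varphi_i=(\ini_\nu H_i)(x,x^M).
\end{equation}

\begin{lemma}\label{lem:faces}
For each $\nu\in\Z^d\setminus\{o\}$, the face $G=F(P,\nu)$ is the product of two lattice polytopes $G^1,G^2$, possibly points, such that $\ini_\nu H_i\doteq\Psi_{G^i}$. In particular,
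\begin{equation}\label{eq:direct}
 \lin F(P^\flat,\nu)=\lin F(P_1,\nu)\oplus\lin F(P_2,\nu).
\end{equation}
\end{lemma}

\begin{proof}
First let $G$ be an edge, and suppose that both $F(P_i,\nu)$ are segments. By \eqref{eq:commute}, the lengths of the Newton polytopes of both $\ini_\nu\varphi_i$ tend to infinity with $M$. By Lemma~\ref{lem:edge} the sequence $(q_M)$ is unbounded, which contradicts Lemma~\ref{lem:rows}. So no edge is divided between $P_1$ and $P_2$.

In general, write $G$ as a product of prime polytopes $E$. By \eqref{eq:face}, $\ini_\nu R_1\cdot\ini_\nu R_2$ is, up to a unit, the product of the polynomials $Q_E\Psi_E$ and of some factors $1-x^u$. If $\dim E\ge2$, then $Q_E\Psi_E$ is irreducible by induction. If $E$ is a segment, then all irreducible factors of the binomial \eqref{eq:segment} go to the same $\ini_\nu R_i$. Otherwise both $F(P_i,\nu)$ would have a summand parallel to $E$, and the edges of $G$ parallel to $E$ would be divided.

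Let $G^i$ be the product of those $E$ that go to $\ini_\nu R_i$. Then
\[
 \ini_\nu H_1\doteq\Psi_{G^1}\prod_u(1-x^u)^{e_u},\qquad\ini_\nu H_2\doteq\Psi_{G^2}\prod_u(1-x^u)^{-e_u}
\]
with integers $e_u$. By \eqref{eq:commute}, both expressions become Laurent polynomials for $X=x^M$. The $\Psi_{G^i}$ become generating functions of finite sets, which do not vanish at $x=(1,\dots,1)$. Hence all $e_u$ are zero.
\end{proof}

\begin{lemma}\label{lem:full}
Both $P_1$ and $P_2$ have dimension $d$.
\end{lemma}

\begin{proof}
Let $P_{i,M}$ be the Newton polytope of $\varphi_i$, so that $\overline{K_M}=P_{1,M}+P_{2,M}$. Apply Lemma~\ref{lem:faces} and \eqref{eq:commute} to one normal vector of each edge of $P$. This shows that, for large $M$, the polytopes $P_{i,M}$ and $P_i$ have edges for the same normal vectors, and hence have the same normal fan. Also, $P_{i,M}/M$ tends to $P_i$.

Put $V_i:=\lin P_i$ and suppose that $V_2\ne\R^d$. Choose a generic lattice vector $\nu\perp V_2$. Then $F(P_2,\nu)=P_2$ and $\lin F(P_1,\nu)\subseteq V_2$, so $F(P_1,\nu)$ is a vertex by \eqref{eq:direct}. Moreover, Lemma~\ref{lem:faces} gives
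\[
 \varphi_2=\ini_\nu\varphi_2\doteq f_S,\qquad\text{where }S:=P_{2,M}\cap\Z^d.
\]
Thus $f_S$ divides the generating function of every slice $K_M\cap(a+V_2)$. Evaluating at $(1,\dots,1)$, we see that $|S|$ divides the cardinality of every such slice.

Let $v$ be the vertex $F(P_{1,M},\nu)$, and let $v+C$ be the cone of $P_{1,M}$ at $v$. The cone $C$ does not depend on $M$, spans $V_1$, and meets $V_2$ only in $o$. Suppose that $V_1\cap V_2$ contains a lattice vector $w\ne o$. Fix a lattice point $p$ with $p,p+w\in C$. For large $M$ both $v+p$ and $v+p+w$ lie in $P_{1,M}$. So one slice of $K_M$ contains $v+p+S$ and $v+p+w+S$, and it has more than $|S|$ points. This slice lies in $v+(C\cap(p+V_2))+P_{2,M}$, and $C\cap(p+V_2)$ is a fixed bounded set. Hence the slice has $(1+o(1))|S|$ points as $M\to\infty$. This contradicts the divisibility.

Therefore $V_1\cap V_2=\{o\}$. Since $f_{K_M}=\varphi_1\varphi_2$, the set $K_M$ lies in one coset of $(V_1\cap\Z^d)\oplus(V_2\cap\Z^d)$. For large $M$ it contains a translate of $\{0,1\}^d$, so this group is $\Z^d$. Then $P^\flat$ is the product of $P_1$ and $P_2$, and $P$ is not prime. The case $V_1\ne\R^d$ is symmetric.
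\end{proof}

\begin{lemma}\label{lem:facets}
Let $F(P^\flat,\nu)$ be a facet. Put $G_i:=F(P_i,\nu)$, $G_i':=F(P_i,-\nu)$ and $\eta_i:=h(P_i,\nu)+h(P_i,-\nu)>0$. Assume that $G_1$ or $G_2$ is a point, or that $F(P^\flat,-\nu)$ is a facet. Then $\dim G_i'=\dim G_i$ for $i\in\{1,2\}$, and
\begin{equation}\label{eq:cayley}
 \eta_2G_1+\eta_1G_2'=\eta_2G_1'+\eta_1G_2.
\end{equation}
\end{lemma}

\begin{proof}
Take $\nu$ primitive and use the valuation of Lemma~\ref{lem:ord}. For a nonzero Laurent polynomial $H$ in $X$ over $\Q(x)$, let $\ord H$ be the least order of its coefficients. Let $N(H)$ be the convex hull of the exponents at which this order is attained. By Gauss's lemma for valuations,
\[
 \ord\Psi=\ord H_1+\ord H_2,\qquad N(\Psi)=N(H_1)+N(H_2).
\]
Put $G:=G_1+G_2$ and $G':=G_1'+G_2'$. By Lemma~\ref{lem:ord}(b), $\ord\Psi=-(d-1)$. Also, $N(\Psi)=\conv(G\cup G')$ if $G'$ is a facet, and $N(\Psi)=G$ if it is not.

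Consider the coefficient of $H_i$ at a vertex of $G_i$. By Lemma~\ref{lem:faces}, its initial form with respect to $\nu$ is, up to a unit, the generating function of a cone of dimension $\dim G_i$ orthogonal to $\nu$. By (G3) and Lemma~\ref{lem:ord}(a), the coefficient has order at most $-\dim G_i$. The same holds for $G_i'$. Since $\dim G_1+\dim G_2=d-1$, we obtain
\[
 \ord H_i=-\dim G_i,\qquad G_i\subseteq N(H_i),\qquad\dim G_i'\le\dim G_i.
\]
If the last inequality is an equality, then also $G_i'\subseteq N(H_i)$.

If $G_i$ is a point, equality holds for this $i$. Then $N(H_i)$, and hence $N(\Psi)$, has positive width in direction $\nu$. So $G'$ is a facet under each of our assumptions, and equality holds for both $i$.

Given $\xi\in\R^d$, choose $t\in\R$ such that $\xi':=\xi+t\nu$ satisfies $h(G,\xi')=h(G',\xi')$. This common value is $h(N(\Psi),\xi')$. It follows that $h(G_i,\xi')=h(N(H_i),\xi')=h(G_i',\xi')$ for both $i$. In other words, $h(G_i',\xi)-h(G_i,\xi)=t\eta_i$. Eliminating $t$ gives \eqref{eq:cayley}.
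\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irr}]
If $F(P_2,\nu)$ is a facet of $P_2$, then $F(P_1,\nu)$ is a point by \eqref{eq:direct}. By Lemma~\ref{lem:facets}, $F(P_1,-\nu)$ is a point and $F(P_2,-\nu)$ is a translate of $F(P_2,\nu)$. So $P_2$ and $-P_2$ have the same facet normals and the same facet volumes. By Minkowski's uniqueness theorem, $P_2$ is centrally symmetric. The same is true of $P_1$.

\emph{Case 1: $d\ge3$.} Translate $P_1$ and $P_2$ so that both are symmetric about $o$. Lemma~\ref{lem:facets} now applies to every facet $G_1+G_2$ of $P_1+P_2$, with $G_i'=-G_i$. By \eqref{eq:cayley}, the polytope $\eta_2G_1+(-\eta_1G_2)$ is symmetric about $o$. Its two summands lie in independent subspaces. Hence each $G_i$ is centrally symmetric, and the centres $c_i$ satisfy $\eta_2c_1=\eta_1c_2$. Thus $G_2$ is the unique proper face of $P_2$ whose relative interior meets the ray from $o$ through $c_1$, and vice versa. We conclude:
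\begin{equation}\label{eq:unique}
 \text{each face of $P_1$ or $P_2$ occurs as $G_1$ or $G_2$ in at most one facet.}
\end{equation}

Let $G_1+G_2$ be a facet, and let $E$ be a facet of the polytope $G_1$. Then $E+G_2$ is a face of dimension $d-2$, and it lies in a second facet $F_1+F_2$, with $F_1\supseteq E$ and $F_2\supseteq G_2$. By \eqref{eq:direct}, exactly one of these inclusions is strict. By \eqref{eq:unique}, $F_2\ne G_2$. So $F_1=E$ and $\dim F_2=\dim G_2+1$. The same holds with the indices interchanged.

Every facet of $P_1$ occurs in a facet of $P_1+P_2$. By the previous paragraph and downward induction, so does every nonempty proper face of $P_1$. Hence all faces of $P_1$ are centrally symmetric, and $P_1$ is a zonotope \cite[Section~7.3]{Zie95}. By Shannon's theorem \cite{Sha79}, every essential central hyperplane arrangement has a simplicial chamber. Equivalently, every $d$-dimensional zonotope has a vertex that lies on exactly $d$ edges.

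Let $v$ be such a vertex of $P_1$, and let $v+G_2$ be the facet in which it occurs. Each facet $E$ of $G_2$ occurs in a facet $e+E$, where $e$ is an edge of $P_1$ at $v$. By \eqref{eq:unique}, different $E$ give different $e$. So $G_2$ has at most $d$ facets. But a centrally symmetric polytope of dimension $d-1$ has at least $2(d-1)>d$ facets, a contradiction.

\emph{Case 2: $d=2$.} Substitute $x=e^z$ in $\Psi=H_1H_2$ and keep the terms of lowest degree in $z$. By (G3),
\[
 \sum_vc_v(z)X^{v}=\widehat H_1\widehat H_2,\qquad c_v(z)=\frac{|\det(a,b)|}{\sprod{a}{z}\sprod{b}{z}}.
\]
Here $v$ runs over the vertices of $P^\flat$, and $a,b$ are the edge vectors leaving $v$. The coefficients of $\widehat H_i$ are homogeneous rational functions of $z$, and its exponents lie in $P_i$.

Fix a pair of opposite edges of $P_2$. They are also edges of $P^\flat$, up to translation. Apply a rational affine map to the exponents and the dual linear map to $z$; this multiplies all $c_v$ by one constant. We may thus assume that these edges of $P^\flat$ are $[0,1]\times\{0\}$ and $[0,1]\times\{1\}$, and that all exponents lie in $\frac1N\Z^2$ for some $N\in\N$. The polygon $P_1$ has no horizontal edge. Let $\eta$ be its height, so that $P_2$ has height $1-\eta$.

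Put $z=(\varepsilon,1)$, and attach the number $1/(1+\varepsilon\sigma)$ to each edge of $P^\flat$ with direction $(\sigma,1)$. For a vertex $v$ on the right part of the boundary, $\varepsilon c_v$ is the number of the edge below $v$ minus the number of the edge above $v$. On the left part the sign is reversed. Horizontal edges count as $0$. It follows that $\sum_vc_v=0$. If $v$ has height $t_v\in(0,1)$, then $c_v=-\kappa_v+O(\varepsilon)$ with $\kappa_v>0$. Therefore
\[
 \varepsilon\sum_vc_vX^v=(1-X_1)(1-X_2)+\varepsilon D+O(\varepsilon^2),
\]
where the coefficients of $D$ sum to zero. At the point $X_1^{1/N}=1$, $X_2^{1/N}=\zeta$ with $\zeta^N=1$, we get
\begin{equation}\label{eq:positive}
 D=\sum_{0<t_v<1}\kappa_v\,(1-\zeta^{Nt_v}).
\end{equation}

After multiplying by powers of $\varepsilon$ we can write $\widehat H_i=A_i+\varepsilon B_i+O(\varepsilon^2)$ with
\[
 A_1A_2=(1-X_1)(1-X_2),\qquad A_1B_2+A_2B_1=D.
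\]
Up to a monomial, $A_1$ is the product of a polynomial in $X_1^{1/N}$ and a polynomial in $X_2^{1/N}$. The heights of $A_1$ and $A_2$ add up to $1$, so $A_1$ has the full height $\eta$ of $P_1$. The bottom of $P_1$ is a single point, so the polynomial in $X_1^{1/N}$ is a monomial. Hence $1-X_1$ divides $A_2$, and $A_1$ vanishes for $N\eta$ distinct $N$-th roots of unity $X_2^{1/N}=\zeta$.

For each of these roots, both $A_1$ and $A_2$ vanish at the point used in \eqref{eq:positive}, and so does $D$. Taking real parts gives $\zeta^{Nt_v}=1$ for all $v$. Thus $N\eta\le\gamma$, where $\gamma$ is the greatest common divisor of $N$ and the numbers $Nt_v$. On the other hand, by \eqref{eq:direct} each edge of $P_1$ is a translate of a nonhorizontal edge of $P^\flat$, and so it has height at least $\gamma/N$. Since $P_1$ has at least three edges, two of them lie on the same side. This gives $N\eta\ge2\gamma$, a contradiction.
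\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sets $\sum_i\varepsilon_iK_i$ are clearly homometric to $K$. For the converse, let $k$, $T$ and $m$ be as in Remark~\ref{rem:m}, with $k\ge d$; the value $k=(2\rho+1)^d$ is always admissible. Put $P:=\overline K$ and $Q:=Q_P$. By (G4),
\[
 R:=Qf_K=\sum_vQs_v.
\]
The polytope $P$ has at most $2^k$ vertices. In (G2) each vertex cone has at most $2^k$ pieces, and each parallelepiped has at most $d!\,\rho^d$ lattice points. Hence the absolute values of all coefficients of all $Qs_v$ sum to at most $T$. Moreover, the exponents of $Qs_v$ differ from $v$ by at most $2k\rho$ in the maximum norm.

Let $g_L=g_K$ and $R':=Qf_L$. Then $R'R'^*=RR^*$. Comparing constant terms, we see that the squares of the coefficients of $R'$ sum to at most $T^2$. So $R'$ has at most $T^2$ terms. Let $\Lambda$ consist of the exponents of $R'$ and the vertices of $P$, so that $|\Lambda|\le2T^2$.

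Put $\delta:=1/(9\rho)$. By Dirichlet's approximation theorem there is an integer $q$ with $1\le q\le\delta^{-2dT^2}$ such that, for $\theta:=q/(m-1)$, every point of $\theta\Lambda$ is within $\delta$ of $\Z^d$ in the maximum norm. The choice of $m$ gives $2k\rho\,\theta\le\delta$. Let $b(a)$ denote the lattice point nearest to $\theta a$, whenever it is unique, and put $v^\flat:=b(v)$. For every exponent $a$ of $Qs_v$, the point $\theta a$ is within $2\delta$ of $v^\flat$.

Let $[v,v+nu]$ be an edge of $P$, with $u$ primitive and $n\ge m-1$. The lattice vector $w:=(v+nu)^\flat-v^\flat$ is within $2\delta$ of $\theta nu$. The integers $u_iw_j-u_jw_i$ have absolute value at most $4\rho\delta<1$, so $w$ is a multiple of $u$. It is a positive multiple because $\theta n\ge1$. For a generic linear function, every vertex of $P$ is joined to the maximal one by an increasing path of edges, and the corresponding path through the points $v^\flat$ is increasing as well. Therefore the $v^\flat$ are the vertices of a lattice polytope $P^\flat$ with the same normal fan as $P$.

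Replace each monomial $x^a$ in $R$ and in $R'$ by $x^aX^{b(a)}$. This turns $R$ into $\widetilde R=Q\Psi_P$ and $R'$ into some $\widetilde R'$. If $a,a'$ are two exponents of $R$, or two exponents of $R'$, then $b(a)-b(a')=b(a-a')$, because $4\delta<1/2$. So $\widetilde R\widetilde R^*$ and $\widetilde R'\widetilde R'^*$ arise from $RR^*=R'R'^*$ by the same replacement, and
\[
 \widetilde R'\widetilde R'^*=\widetilde R\widetilde R^*.
\]

We have $\widetilde R\doteq\prod_iQ_{P^i}\Psi_{P^i}$. In a lattice basis adapted to the product, these factors involve disjoint sets of variables. Each of them is either irreducible, by Proposition~\ref{prop:irr}, or a binomial \eqref{eq:segment} with only symmetric irreducible factors. By unique factorization, $\widetilde R'$ is obtained from $\widetilde R$, up to a unit, by applying $*$ to some of the $Q_{P^i}\Psi_{P^i}$. Setting $X=(1,\dots,1)$ and cancelling $Q$ gives $f_L\doteq\prod_if_{\varepsilon_iK_i}$ for suitable signs $\varepsilon_i$.
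\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The criterion in (a) is immediate from Theorem~\ref{thm:main}. A set $K_i$ that is not centrally symmetric has dimension at least $2$, so two such sets require $d\ge4$.

For (b), let $\psi$ divide $f_K$ and put $f:=f_K\psi^*/\psi$. Then $ff^*=f_Kf_K^*$, so both the coefficients of $f$ and their squares sum to $|K|$. All coefficients are therefore $0$ or $1$, and $f$ is the generating function of a set homometric to $K$. Suppose that $\psi_1\psi_2$ divides $f_K$, with $\psi_1,\psi_2$ irreducible and nonsymmetric. Then the choices $\psi=1,\psi_1,\psi_2,\psi_1\psi_2$ give at least three such sets, no two of which are translates. Theorem~\ref{thm:main} allows at most two.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

The construction uses a polynomial with one negative coefficient. This coefficient disappears after multiplication by the generating function of any coordinate unit square in $\Z^3$. We combine three such squares whose generating functions have no common factor.

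We denote the five variables by $x,y,z,s,t$, and we put
\[
 p:=x+x^{-1}+y+y^{-1}+z+z^{-1}-1,
\]
\[
 B_0:=\{0,1\}^2\times\{0\},\qquad B_1:=\{0\}\times\{0,1\}^2,\qquad B_2:=\{-1,0\}\times\{0\}\times\{0,1\}.
\]
Let $B_j^+$ be the set of the $20$ points of $\Z^3$ at $\ell_1$-distance at most $1$ from $B_j$. Each point of $B_j$ has exactly two neighbours in $B_j$, and each point of $B_j^+\setminus B_j$ has exactly one. Hence
\begin{equation}\label{eq:square}
 p\,f_{B_j}=f_{B_j^+}.
\end{equation}
We define the following subsets of $\Z^4$ and $\Z^5$:
\[
 B:=\bigcup_{j=0}^2B_j\times\{j\},\qquad B^+:=\bigcup_{j=0}^2B_j^+\times\{j\},
\]
\[
 K:=(B^+\times\{0\})\cup(B\times\{1\}),\qquad L:=(B^+\times\{0\})\cup(B\times\{-1\}).
\]
Both $K$ and $L$ have $60+12=72$ points and affinely span $\R^5$.

\begin{lemma}\label{lem:convex}
The sets $K$ and $L$ are lattice-convex.
\end{lemma}

\begin{proof}
Each of the two sets lies in two adjacent lattice hyperplanes. So it suffices to show that $B$ and $B^+$ are lattice-convex. Let $O$ be the unit ball of the $\ell_1$-norm in $\R^3$. We have $\overline{B_j}\cap\Z^3=B_j$ and $(\overline{B_j}+O)\cap\Z^3=B_j^+$. This settles the layers $j=0$ and $j=2$.

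The box $W:=[-\frac12,\frac12]\times[0,1]^2$ contains both $\overline{B_1}$ and $\frac12(\overline{B_0}+\overline{B_2})$. So the middle sections of $\overline B$ and $\overline{B^+}$ lie in $W$ and $W+O$, respectively. Clearly $W\cap\Z^3=B_1$. A lattice point of $W+O$ has first coordinate $0$ or $\pm1$. In the first case its other two coordinates are within distance $1$ of $\{0,1\}^2$, and in the second case they lie in $\{0,1\}^2$. Thus $(W+O)\cap\Z^3=B_1^+$.
\end{proof}

\begin{lemma}\label{lem:factors}
The polynomials $\varphi:=p+t$ and $\psi:=f_B$ are irreducible and not symmetric.
\end{lemma}

\begin{proof}
The polynomial $\varphi$ is monic of degree one in $t$, so it is irreducible. It is not symmetric because $p$ is not a unit. Next,
\[
 \psi=\alpha y+(\alpha+\beta),\qquad\alpha:=1+x+s(1+z),\qquad\beta:=s^2x^{-1}(1+x)(1+z).
\]
Neither $1+x$ nor $1+z$ divides $\alpha$. So $\psi$ has degree one in $y$ and coprime coefficients, and it is irreducible. It is not symmetric because $-B_0$ is not a translate of $B_2$.
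\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By \eqref{eq:square} and $p^*=p$, we have $f_K=\varphi\psi$ and $f_L=\varphi^*\psi$. Put $K':=K\times\{0,1\}^{d-5}$ and $L':=L\times\{0,1\}^{d-5}$. These sets belong to $\KK(\Z^d)$ by Lemma~\ref{lem:convex}, and
\[
 f_{K'}=\varphi\,\psi\prod_{i=6}^d(1+x_i),\qquad f_{L'}=\varphi^*\psi\prod_{i=6}^d(1+x_i).
\]
So they are homometric. By Lemma~\ref{lem:factors}, the homometry is nontrivial.

Suppose that, after translations and point reflections, $K'=S\oplus T$ and $L'=S\oplus(-T)$. We may translate $S$ and $T$ into $\Z^d$. Since the pair is nontrivial, neither $f_S$ nor $f_T$ is symmetric. Hence one of them is divisible by $\varphi$ and the other by $\psi$. The first one is then, up to a unit, the product of $\varphi$ and some of the factors $1+x_i$ with $i\ge6$. Such a product has coefficients of both signs, so it is not the generating function of a set. This contradiction completes the proof.
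\end{proof}

\begin{thebibliography}{LLSY26}

\bibitem[AB09]{AB09}
G.~Averkov and G.~Bianchi, \emph{Confirmation of Matheron's conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc. \textbf{11} (2009), 1187--1202.

\bibitem[AL12]{AL12}
G.~Averkov and B.~Langfeld, \emph{On the reconstruction of planar lattice-convex sets from the covariogram}, Discrete Comput. Geom. \textbf{48} (2012), 216--238; arXiv:1011.5530.

\bibitem[AL16]{AL16}
G.~Averkov and B.~Langfeld, \emph{Homometry and direct-sum decompositions of lattice-convex sets}, Discrete Comput. Geom. \textbf{56} (2016), 216--249; arXiv:1412.7676.

\bibitem[Bar08]{Bar08}
A.~Barvinok, \emph{Integer Points in Polyhedra}, European Mathematical Society, Z\"urich, 2008.

\bibitem[BG07]{BG07}
M.~Baake and U.~Grimm, \emph{Homometric model sets and window covariograms}, Z. Kristallogr. \textbf{222} (2007), 54--58.

\bibitem[Bia05]{Bia05}
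G.~Bianchi, \emph{Matheron's conjecture for the covariogram problem}, J. London Math. Soc. (2) \textbf{71} (2005), 203--220.

\bibitem[Bia09]{Bia09}
G.~Bianchi, \emph{The covariogram determines three-dimensional convex polytopes}, Adv. Math. \textbf{220} (2009), 1771--1808.

\bibitem[Bia16]{Bia16}
G.~Bianchi, \emph{The covariogram and Fourier--Laplace transform in $\mathbb{C}^n$}, Proc. London Math. Soc. (3) \textbf{113} (2016), 1--23.

\bibitem[BR15]{BR15}
M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, second ed., Springer, New York, 2015.

\bibitem[Bri88]{Bri88}
M.~Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 653--663.

\bibitem[DGN05]{DGN05}
A.~Daurat, Y.~G\'erard, and M.~Nivat, \emph{Some necessary clarifications about the chords' problem and the partial digest problem}, Theoret. Comput. Sci. \textbf{347} (2005), 432--436.

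\bibitem[FFK00]{FFK00}
M.~Filaseta, K.~Ford, and S.~Konyagin, \emph{On an irreducibility theorem of A.~Schinzel associated with coverings of the integers}, Illinois J. Math. \textbf{44} (2000), 633--643.

\bibitem[Gao01]{Gao01}
S.~Gao, \emph{Absolute irreducibility of polynomials via Newton polytopes}, J. Algebra \textbf{237} (2001), 501--520.

\bibitem[GGZ05]{GGZ05}
R.~J. Gardner, P.~Gronchi, and C.~Zong, \emph{Sums, projections, and sections of lattice sets, and the discrete covariogram}, Discrete Comput. Geom. \textbf{34} (2005), 391--409.

\bibitem[Lju60]{Lju60}
W.~Ljunggren, \emph{On the irreducibility of certain trinomials and quadrinomials}, Math. Scand. \textbf{8} (1960), 65--70.

\bibitem[LLSY26]{LLSY26}
Y.~Liu, X.~Lu, Q.~Sun, and K.~Yang, \emph{A solution to the covariogram problem in $\R^3$}, preprint, arXiv:2612.06120, 2026.

\bibitem[Nag93]{Nag93}
W.~Nagel, \emph{Orientation-dependent chord length distributions characterize convex polygons}, J. Appl. Probab. \textbf{30} (1993), 730--736.

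\bibitem[RS82]{RS82}
J.~Rosenblatt and P.~D. Seymour, \emph{The structure of homometric sets}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 343--350.

\bibitem[Sch14]{Sch14}
R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second ed., Cambridge University Press, Cambridge, 2014.

\bibitem[Sha79]{Sha79}
R.~W. Shannon, \emph{Simplicial cells in arrangements of hyperplanes}, Geom. Dedicata \textbf{8} (1979), 179--187.

\bibitem[Zie95]{Zie95}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Springer, New York, 1995.

\end{thebibliography}

\end{document}
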